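\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\SSE}{\textup{\textsc{SSE}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\opt}{\operatorname{opt}}

\title{A Sharper Reduction Between Expansion Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raghavendra, Steurer and Tulsiani showed that, under the Small-Set Expansion Hypothesis, it is hard to tell unique games of value $1-2\e-o(\e)$ from games of small value whose constraint graph expands like the Gaussian graph with correlation $1-\e$. Their expansion bound has error $\gamma/\mu$ on sets of volume $\mu$.

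We strengthen this theorem. For every $\e\in(0,1)$ we obtain completeness $(1-\e)/(1+\e)$, rising to the optimal $1-\e$ for labelings of a small fraction of the vertices. The Gaussian bound holds for all pairs of sets, and its error is polynomial in the parameter of the hypothesis. Under the form of the hypothesis in which all sets of volume \emph{at most} $\delta$ expand, the error $\gamma/\mu$ becomes $\gamma$, so the bound covers sets of every size.

We also give a matching algorithm. Together, the results determine the approximability of small-set expansion under the hypothesis, including the leading constant, as the expansion and the volume tend to zero.
\end{abstract}

\section{Introduction}

The expansion $\Phi(S)$ of a vertex set $S$ in a regular graph is the probability that one step of the random walk, started at a random vertex of $S$, leaves $S$. Its volume $\mu(S)$ is the fraction of vertices that it contains. This paper is about the complexity of finding sets for which both numbers are small.

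\paragraph{Small-set expansion.}
If a set of volume $\mu$ has expansion $\e$, the algorithm of Raghavendra, Steurer and Tetali \cite{RSTe10} finds a set of volume $O(\mu)$ and expansion $O(\sqrt{\e\log(1/\mu)})$. This guarantee disappears as $\mu\to0$. The Small-Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer \cite{RS10} says that this is unavoidable: for each $\eta>0$ there is a volume $\delta$ at which it is NP-hard to tell expansion $\eta$ from expansion $1-\eta$.

\paragraph{Unique Games.}
SSEH implies Khot's Unique Games Conjecture \cite{Kho02,RS10}. Raghavendra, Steurer and Tulsiani \cite{RST12} proved that it is equivalent to a version of the conjecture with expanding constraint graphs. Their main result (Theorem 3.2 there) is a reduction to unique games with alphabet size $q$. Its \textsc{Yes} instances have value $1-2\e-o(\e)$. Its \textsc{No} instances have value $O(q^{-\e/(2-\e)})+\gamma$ and satisfy
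\begin{equation}\label{eq:rst}
\Phi(S)\ \ge\ \Phi_{\cG(1-\e)}(\mu(S))-\gamma/\mu(S)
\end{equation}
for every vertex set $S$. Here $\Phi_{\cG(\rho)}$ is the expansion profile of the Gaussian graph with correlation $\rho$.

The completeness bound is empty for $\e\ge1/2$, and \eqref{eq:rst} is empty for sets of volume below $\gamma$. The resulting hardness for small-set expansion (Theorem 3.5 there) is $\e$ versus $\Phi_{\cG(1-\e/2)}(\mu)$, which meets \cite{RSTe10} only up to a constant factor.

The closest later work that we know of is by Ghoshal and Lee \cite{GL23}. They extend the reduction to all Boolean constraint satisfaction problems with a cardinality constraint, losing a factor of order $\log^2(1/\mu)$, and they suggest that for small-set expansion no loss should be needed. Two recent preprints give proofs of the Unique Games Conjecture and of constant-factor NP-hardness of uniform sparsest cut \cite{OAI26a,OAI26b}. We use neither, and to our knowledge SSEH is still open.

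\subsection{Results (Informal Description)}

\begin{theorem*}[Main Theorem, Informal]
Assume SSEH. For every $\e\in(0,1)$, it is NP-hard to distinguish unique games of value $(1-\e)/(1+\e)$ from games in which no two sets of the label-extended graph span noticeably more edges than they could in $\cG(1-\e)$. For small partial labelings, the completeness is $1-\e$.
\end{theorem*}

If the \textsc{No} instances of small-set expansion expand on all sets of volume at most $\delta$, we also replace the error in \eqref{eq:rst} by $\gamma$. This gives an equivalence with the Unique Games Conjecture in which all small sets expand in the \textsc{No} case.

For small-set expansion itself the hardness becomes $\e$ versus $\Phi_{\cG(1-\e)}(\mu)$, and we show that a polynomial-time algorithm achieves $\Phi_{\cG(1-(1+o(1))\e)}(\mu)$ as $\e,\mu\to0$.

\paragraph{Relation to earlier work.}
Our construction simplifies the one in \cite{RST12}. The randomly permuted tuples come from \cite{RS10}, and the division into blocks follows \cite{RS10,RST12}. The soundness analysis in \cite{RST12} already gives \eqref{eq:rst} for every $\e$, so the better completeness is due to the choice and analysis of the solutions.

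The other improvements come from a different soundness proof, which uses no leaked randomness, invariance principle or influence decoding. It combines the tensorization inequality of De, Mossel and Neeman \cite{DMN13} with a direct bound on the martingale increments of symmetric functions. The algorithm is the rounding scheme of Raghavendra and Tan \cite{RT12}, and we contribute its sharp analysis for small sets.

\paragraph{What is not proved.}
All hardness results here are conditional: we do not prove SSEH. We do not know whether its two forms are equivalent. We also do not know whether completeness $1-\e$ can be reached with total labelings.

\section{Preliminaries}

\paragraph{Graphs.}
A graph $G$ is a symmetric stochastic matrix on a finite set $V$, that is, a weighted regular graph with loops allowed. Expectations, inner products and norms on $V$ use the uniform measure $\mu$. We write
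\[
G(S,T)=\langle\one_S,G\one_T\rangle,\qquad \Phi_G(S)=1-G(S,S)/\mu(S).
\]
The noise operator is $T_\rho f=\rho f+(1-\rho)\E f$. It commutes with every graph, and $T_\rho T_\sigma=T_{\rho\sigma}$. Numerical parameters of reductions are fixed rationals.

\paragraph{Gaussian graphs.}
Let $\mathsf N$ and $\varphi$ be the standard normal distribution function and density. For standard Gaussians $X,Y$ with correlation $\rho$, put
\[
\Gamma_\rho(a,b)=\Pr[X\le\mathsf N^{-1}(a),\ Y\le\mathsf N^{-1}(b)],
\qquad \Phi_{\cG(\rho)}(\mu)=1-\Gamma_\rho(\mu,\mu)/\mu .
\]
The function $\Gamma_\rho(a,b)$ is nondecreasing in all three variables and $1$-Lipschitz in $a$ and in $b$, and $\Gamma_0(a,b)=ab$. For $\e\in(0,1)$, Gaussian hypercontractivity gives
\begin{equation}\label{eq:hyper}
\Gamma_{1-\e}(\mu,\mu)\le\mu\cdot\mu^{\e/(2-\e)}.
\end{equation}

\paragraph{Unique games.}
A unique game $\cU$ with $q$ labels has a constraint graph on a set $V$, and a permutation $\pi$ of the labels on each edge. Its \emph{label-extended graph} $H$ has vertex set $V\times[q]$ and joins $(u,a)$ to $(v,\pi(a))$ for each constraint $(u,v,\pi)$.

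A \emph{partial labeling} is a set $A\subseteq V\times[q]$ with at most one point above each vertex. It labels a $q\mu(A)$ fraction of $V$ and satisfies constraints of total weight $qH(A,A)$. The largest such weight is $\opt(\cU)$. The constraint graph is a quotient of $H$, so it inherits all our bounds on the expansion and the spectrum of $H$.

\paragraph{Small-set expansion.}
The problem $\SSE(\eta,\delta)$ is to distinguish between the following cases for a graph $G$.
\begin{description}
\item[\textsc{Yes}:] Some set of volume $\delta$ has expansion at most $\eta$.
\item[\textsc{No}:] Every set of volume $\delta$ has expansion at least $1-\eta$.
\end{description}
In $\SSE_\le(\eta,\delta)$, the \textsc{No} case covers every nonempty set of volume at most $\delta$. We assume that $\delta|V|\ge2$ is an integer and, as in \cite{RST12}, that $\delta\le\eta$.

SSEH states that for every $\eta>0$, the problem $\SSE(\eta,\delta)$ is NP-hard for some $\delta$. We write SSEH$_\le$ for the same statement about $\SSE_\le$. A problem is \emph{SSE-hard} if, for some $\eta>0$ and every $\delta\le\eta$, the problem $\SSE(\eta,\delta)$ reduces to it in polynomial time.

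\section{Results}

\subsection{Relation to the Unique Games Conjecture}

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $\e,\gamma\in(0,1)$. There is $\eta=\Omega(\gamma^{37}/q)$ such that, for every $\delta\le\eta$, a polynomial-time reduction maps instances of $\SSE(\eta,\delta)$ to unique games $\cU$ over $\Z_q$, with label-extended graph $H$, as follows.
\begin{description}
\item[\textsc{Always}:] The eigenvalues of $H$ on functions of mean zero lie in $[0,1-\e]$.
\item[\textsc{Yes}:] For every $\beta\in[0,1]$, some labeling of at most a $\beta$ fraction of the vertices satisfies weight at least
\[
\beta\cdot\frac{1-\e}{1+\beta\e}-\gamma .
\]
In particular $\opt(\cU)\ge\frac{1-\e}{1+\e}-\gamma$. Also, some set $D$ with $\mu(D)\le\beta$ has $H(D,D)\ge(1-\e)\beta-\gamma$.
\item[\textsc{No}:] All vertex sets $S,T$ of $H$ satisfy
\[
H(S,T)\le\Gamma_{1-\e}(\mu(S),\mu(T))+\gamma .
\]
In particular $\opt(\cU)\le q^{-\e/(2-\e)}+q\gamma$.
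\end{description}
\end{theorem}

The case $\beta=1$, $S=T$ contains Theorem 3.2 of \cite{RST12}. The eigenvalue bound forces $H(S,S)\le(1-\e)\mu(S)+\e\mu(S)^2$ for every set $S$. So the factor $1-\e$, which the \textsc{Yes} case approaches as $\beta\to0$, cannot be increased.

\begin{theorem}\label{thm:allsizes}
Let $q\ge2$ and $\e,\gamma\in(0,1)$. For some $\eta>0$ and every $\delta\le\eta$, there is a reduction from $\SSE_\le(\eta,\delta)$ that has the three properties in Theorem~\ref{thm:main} and whose \textsc{No} instances also satisfy
\[
\Phi_H(S)\ \ge\ \Phi_{\cG(1-\e)}(\mu(S))-\gamma\qquad\text{for every nonempty set }S.
\]
\end{theorem}

In the equivalence proved in \cite{RST12}, expansion is required for volumes in a window $[\delta,M\delta]$. Theorem~\ref{thm:allsizes} gives an equivalence with no lower cutoff.

\begin{corollary}\label{cor:equiv}
SSEH$_\le$ is equivalent to the following statement. For every $\e>0$ there is $\delta>0$ such that, for every $s>0$ and some alphabet size $q$, it is NP-hard to distinguish between these cases.
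\begin{description}
\item[\textsc{Yes}:] $\opt(\cU)\ge1-\e$.
\item[\textsc{No}:] $\opt(\cU)\le s$, and every nonempty set of volume at most $\delta$ in the constraint graph has expansion at least $1-\e$.
\end{description}
\end{corollary}

\subsection{The Approximation Threshold for Graph Expansion}

\begin{theorem}\label{thm:threshold}
\begin{enumerate}
\item For all $\e,\mu,\gamma\in(0,1)$, it is SSE-hard to distinguish graphs with a set of volume $\mu$ and expansion at most $\e$ from graphs in which every set of volume $\mu$ has expansion at least $\Phi_{\cG(1-\e)}(\mu)-\gamma$.
\item For every $\kappa>0$ there is $\alpha>0$ such that the following holds for all fixed $\e,\mu\in(0,\alpha)$. Given a graph with a set of volume $\mu$ and expansion at most $\e$, a randomized polynomial-time algorithm finds a set of volume $\mu$ and expansion at most $\Phi_{\cG(1-(1+\kappa)\e)}(\mu)$.
\end{enumerate}
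\end{theorem}

Let $\e,\mu\to0$. If $\e\ln(1/\mu)\to0$, the threshold is $(1+o(1))\sqrt{(2/\pi)\,\e\ln(1/\mu)}$. If $\e\ln(1/\mu)\to t$, it tends to $\operatorname{erf}(\sqrt{t/2})$. Both expressions follow from formula \eqref{eq:psi} below.

The hardness statements are proved in Section~\ref{sec:reduction}. Corollary~\ref{cor:equiv} and the algorithm are in Appendix~\ref{app}.

\section{Warm-up: Why Symmetric Functions Look Gaussian}

This section is informal, and the proofs do not depend on it.

A vertex of $H$ is a long tuple of colored vertices of $G$. An edge resamples an $\e$ fraction of the entries, moves the others along $G$, and shuffles the entries within blocks. If $G$ has a non-expanding set $S$ of volume $\delta$, a tuple can be labeled by the color of its first entry in $S$. The label is lost when this entry is resampled, or when an earlier entry lands in $S$. The second event is responsible for the factor $2$ in $1-2\e$. It becomes rare if we label only the tuples in which $S$ appears early.

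For soundness, reveal the entries one at a time and follow the conditional probability that the tuple lies in a given set. If this martingale has only small jumps, the Gaussian bound holds. By symmetry, most increments have variance $O(1/R)$ whatever the past, where $R$ is the block length. So a large jump is possible only when the new entry falls in a set of volume $O(1/R)$, which is of order $\delta$. In a \textsc{No} instance, one step of $G$ disperses every such set, and the large jumps disappear.

\section{Additional Preliminaries}

Let $\Omega$ be a finite set. For $f\colon\Omega^N\to[0,1]$, define
\[
d_if=\E[f\mid x_1,\dots,x_i]-\E[f\mid x_1,\dots,x_{i-1}],
\qquad \Delta(f)=\sum_{i=1}^N\E|d_if|^3 .
\]
We use the orthogonal Efron--Stein decomposition $f=\sum_{I\subseteq[N]}f_I$. It satisfies $d_if=\sum_{\max I=i}f_I$ and $T_\sigma^{\otimes N}f=\sum_I\sigma^{|I|}f_I$.

The next lemma is the tensorization theorem of \cite{DMN13}, which uses a function introduced by Mossel and Neeman \cite{MN15}. We repeat the proof to make the dependence on the parameters explicit.

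\begin{lemma}\label{lem:dmn}
Let $0<\zeta<1/4$ and $0\le r\le1-\zeta$. For all $F,F'\colon\Omega^N\to[0,1]$,
\[
\langle F,T_r^{\otimes N}F'\rangle\le\Gamma_r(\E F,\E F')+O(\zeta)+O(\zeta^{-4})\bigl(\Delta(F)+\Delta(F')\bigr),
\]
with absolute implied constants.
\end{lemma}

\begin{proof}
Replace $F$ by $\zeta+(1-2\zeta)F$, and likewise $F'$. This costs $O(\zeta)$ and does not increase $\Delta$, so we may assume that both functions take values in $[\zeta,1-\zeta]$.

Write $J=\Gamma_r$, $s=\mathsf N^{-1}(a)$, $t=\mathsf N^{-1}(b)$ and $v=\sqrt{1-r^2}$. Then $J_a=\mathsf N((t-rs)/v)$, and symmetrically for $J_b$. With $\lambda=\varphi(t)/\varphi(s)$, differentiation gives
\[
J_{ab}=\frac{\varphi((t-rs)/v)}{v\,\varphi(t)}>0,\qquad
J_{aa}=-r\lambda J_{ab},\qquad J_{bb}=-r\lambda^{-1}J_{ab}.
\]
On $[\zeta,1-\zeta]^2$, each of $|s|$, $|t|$, $1/\varphi(s)$, $1/\varphi(t)$ and $1/v^2$ is $O(1/\zeta)$. Differentiating once more shows that all third derivatives of $J$ are $O(\zeta^{-4})$ there.

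Let $(X,Y)$ be a random edge of $T_r^{\otimes N}$. Put $A_i=\E[F(X)\mid X_{\le i}]$ and $B_i=\E[F'(Y)\mid Y_{\le i}]$. Condition on the first $i-1$ pairs of coordinates. The increments $\xi=A_i-A_{i-1}$ and $\xi'=B_i-B_{i-1}$ are then mean-zero functions of $X_i$ and $Y_i$, so $\E\xi\xi'\le r\|\xi\|_2\|\xi'\|_2$.

Expand $J(A_i,B_i)$ around $(A_{i-1},B_{i-1})$. The linear term has mean zero, and the quadratic term has mean at most
\[
-\tfrac12 rJ_{ab}\bigl(\lambda^{1/2}\|\xi\|_2-\lambda^{-1/2}\|\xi'\|_2\bigr)^2\le0 .
\]
The remainder is $O(\zeta^{-4})(|\xi|^3+|\xi'|^3)$. Summing over $i$ bounds $\E J(F(X),F'(Y))$, and $ab\le J(a,b)$ finishes the proof.
\end{proof}

\section{The Reduction}\label{sec:reduction}

Let $G$ be the input graph, with vertex set $V$. Take $\zeta=c\gamma$ for a small absolute constant $c>0$, and set
\[
\eta=\zeta^{37}/q,\qquad \sigma=1-\zeta,\qquad \rho=\sigma^3(1-\e),\qquad
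R=\lceil\zeta/\delta\rceil,\qquad k=\lceil\zeta^{-2}\rceil,\qquad N=kR .
\]
Since $\delta\le\eta\le\zeta$, we have
\begin{equation}\label{eq:params}
\zeta\le R\delta\le2\zeta,\qquad 1/\zeta\le N\delta\le4/\zeta .
\end{equation}
Let $\Omega=V\times\Z_q$, and call the second component the \emph{color}. Divide $[N]$ into $k$ consecutive blocks of length $R$.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{The graph $H$.} The vertex set is $\Omega^N$. A random edge is generated as follows.
\begin{enumerate}
\item Choose $X\in\Omega^N$ uniformly.
\item Treat the coordinates $i$ independently. With probability $\rho$, \emph{keep} the coordinate: obtain $Y_i$ from $X_i$ by two steps of $G$, with the color unchanged. Otherwise choose $Y_i\in\Omega$ uniformly.
\item Permute each block of $Y$ uniformly at random, and join $X$ to the result.
\end{enumerate}
\end{minipage}}
\end{center}

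Let $P=G\otimes I$ act on $\Omega$, and let $K=T_\rho P^2$. Let $\Pi$ be the orthogonal projection that averages over permutations within blocks. It commutes with $K^{\otimes N}$, and
\[
H=\Pi K^{\otimes N}\Pi .
\]
On functions of mean zero, the eigenvalues of $K$ lie in $[0,\rho]$. The same then holds for $K^{\otimes N}$ and for $H$.

Write $X+l$ for the tuple obtained by adding $l\in\Z_q$ to every color. This action is free and preserves $H$. Choose a representative in each orbit. For representatives $u,v$, an edge $(u+a,v+b)$ of $H$ gives the constraint
\[
\mathrm{label}(u)-a=\mathrm{label}(v)-b .
\]
These constraints form a unique game $\cU$ whose label-extended graph is $H$. Since $N$ is a constant, the construction takes polynomial time.

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If $G$ has a set $S$ with $\mu(S)=\delta$ and $\Phi_G(S)\le\eta$, then the \textsc{Yes} case of Theorem~\ref{thm:main} holds with error $O(\zeta)$.
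\end{lemma}

\begin{proof}
Call a coordinate of a tuple \emph{marked} if its vertex lies in $S$. For $t\in\{0,R,2R,\dots,N\}$, let $D_t$ be the set of tuples with a marked coordinate among the first $t$. Its volume is $\beta_t=1-(1-\delta)^t$. By \eqref{eq:params}, consecutive values of $\beta_t$ differ by at most $2\zeta$, and $\beta_N\ge1-\zeta$. Fix $t$ with $\beta-2\zeta\le\beta_t\le\beta$.

For $X\in D_t$, consider the first block that contains a marked coordinate. If it contains exactly one, let $L(X)$ be the color of that coordinate. In all other cases leave $L(X)$ undefined. This is a blockwise form of min-wise sampling \cite{Bro97}.

We have $L(X+l)=L(X)+l$, so $L^{-1}(0)$ is a partial labeling of at most a $\beta$ fraction of the vertices. It satisfies weight equal to the probability that $L$ is defined and equal at the two ends of a random edge. Both $L$ and $D_t$ are invariant under permutations within blocks, so we may ignore step 3 and work with $(X,Y)$.

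By Cauchy--Schwarz, $G^2(S,S)=\|G\one_S\|_2^2\ge G(S,S)^2/\delta\ge(1-2\eta)\delta$. Define $\e'$ by $1-\e'=\rho(1-2\eta)$, so that $\e\le\e'\le\e+5\zeta$. Call a coordinate \emph{shared} if it is kept and is marked in both $X$ and $Y$. Each coordinate is shared with probability at least $(1-\e')\delta$. Hence it is marked in at least one of the tuples with probability at most $(1+\e')\delta$.

Given the position of the first marked coordinate of $X$, that coordinate is shared with probability at least $1-\e'$. Therefore
\[
H(D_t,D_t)\ge(1-\e')\beta_t\ge(1-\e)\beta-O(\zeta).
\]

Now consider the event that the first coordinate marked in $X$ or $Y$ is among the first $t$ and is shared. Its probability is at least
\[
\sum_{i=0}^{t-1}(1-\e')\delta\bigl(1-(1+\e')\delta\bigr)^i
\ \ge\ \frac{1-\e'}{1+\e'}\Bigl(1-(1-\beta_t)^{1+\e'}\Bigr)
\ \ge\ \beta_t\,\frac{1-\e'}{1+\beta_t\e'} .
\]
The first inequality uses $1-(1+\e')\delta\le(1-\delta)^{1+\e'}$. The second uses $(1-\beta_t)^{\e'}\le1/(1+\beta_t\e')$.

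On this event $L(X)=L(Y)$, unless the first marked block of $X$ or of $Y$ has a second marked coordinate. Each of these two exceptions has probability at most $R\delta\le2\zeta$. Replacing $\beta_t,\e'$ by $\beta,\e$ costs a further $O(\zeta)$.
\end{proof}

\subsection{Soundness}

In this subsection we allow two settings.
\begin{itemize}
\item[(I)] $G$ is a \textsc{No} instance of $\SSE(\eta,\delta)$, and $k=\lceil\zeta^{-2}\rceil$.
\item[(II)] $G$ is a \textsc{No} instance of $\SSE_\le(\eta,\delta)$, and the number $k$ of blocks is arbitrary.
\end{itemize}
We first show that one step of $P$ flattens bounded functions of small norm.

\begin{lemma}\label{lem:flatten}
Let $h\colon\Omega\to[-1,1]$, let $\tau>0$, and put $u=2\|h\|_2^2/\tau^2$. Then
\[
\|Ph\|_3^3\le2\tau\|h\|_2^2+\frac\eta\tau\Bigl(b+\frac{2qu^2}{\delta}\Bigr),
\]
where $b=\delta$ in setting (I) and $b=u$ in setting (II).
\end{lemma}

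\begin{proof}
Let $W\subseteq V$. If $\mu(W)\le\delta$, then $G(W,W)\le\eta\delta$ in setting (I), because $W$ lies in a set of volume $\delta$. In setting (II) we have $G(W,W)\le\eta\mu(W)$. If $\mu(W)>\delta$, a random subset of $W$ of volume $\delta$ contains any given pair from $W$ with probability at least $\delta^2/(2\mu(W)^2)$. Hence $G(W,W)\le2\eta\mu(W)^2/\delta$ in both settings.

Let $A=\{|h|>\tau\}$, $B=\{|Ph|>2\tau\}$ and $U=A\cup B$. By Markov's inequality, $\mu(U)\le u$. The slices $U_l=\{v:(v,l)\in U\}$ have average volume at most $u$, and each has volume at most $qu$. The bounds above give
\[
P(U,U)=\E_{l\in\Z_q}G(U_l,U_l)\le\eta\,(b+2qu^2/\delta).
\]
On $B$ we have $2\tau<P|h|\le\tau+P\one_A$. So $\mu(B)\le P(B,A)/\tau\le P(U,U)/\tau$. Finally, $\|Ph\|_3^3\le2\tau\|Ph\|_2^2+\mu(B)$ and $\|Ph\|_2\le\|h\|_2$.
\end{proof}

\begin{lemma}\label{lem:increments}
For every $f\colon\Omega^N\to[0,1]$, the function $F=(T_\sigma P)^{\otimes N}\Pi f$ satisfies $\Delta(F)=O(\zeta^5)$.
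\end{lemma}

\begin{proof}
We may assume $f=\Pi f$. Put $g=T_\sigma^{\otimes N}f$, which is also invariant under permutations within blocks. Averaging over a coordinate commutes with $P$, so $d_iF=P^{\otimes i}d_ig$. Let $\theta=\zeta^6$ and $\tau=\zeta^5$. Call a coordinate \emph{late} if it is among the last $\lfloor\theta R\rfloor$ of its block.

\emph{Late coordinates.} The norms $\|f_I\|_2$ are invariant under permutations within blocks. A random such permutation makes $I$ contain a late coordinate with probability at most $\theta|I|$. Using $|d_iF|\le1$ and $m\sigma^m\le1/\zeta$, we get
\[
\sum_{i\text{ late}}\E|d_iF|^3\le\sum_{i\text{ late}}\|d_ig\|_2^2
\le\sum_I\theta|I|\sigma^{2|I|}\|f_I\|_2^2\le\theta/\zeta=\zeta^5 .
\]

\emph{Other coordinates.} Suppose that $i$ is not late. Fix $x_{<i}$, and let $h=d_ig(x_{<i},\cdot)$, a function from $\Omega$ to $[-1,1]$. The block of $i$ has $m>\theta R$ coordinates that are not yet fixed, and the restriction of $g$ is symmetric in them. Its components on these $m$ single coordinates are orthogonal copies of $h$. The restriction has variance at most $1$, so for \emph{every} choice of $x_{<i}$,
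\[
\|h\|_2^2\le\frac1{\theta R}\le\frac{\delta}{\theta\zeta}.
\]
Lemma~\ref{lem:flatten} now gives
\[
\|Ph\|_3^3\le\Bigl(2\tau+\frac{8q\eta}{\theta\zeta\tau^5}\Bigr)\|h\|_2^2+\frac{\eta b}{\tau}
=10\zeta^5\|h\|_2^2+\frac{\eta b}\tau .
\]
Since $P^{\otimes(i-1)}$ is a contraction on $L_3$, we have $\E|d_iF|^3\le\E_{x_{<i}}\|Ph\|_3^3$.

Sum over $i$, using $\sum_i\|d_ig\|_2^2\le1$. The first terms contribute at most $10\zeta^5$. The second terms contribute at most $\eta N\delta/\tau\le4\eta/(\zeta\tau)$ in setting (I), and at most $2\eta/\tau^3$ in setting (II). Both are $O(\zeta^5)$.
\end{proof}

\begin{lemma}\label{lem:sound}
In both settings, all $f,f'\colon\Omega^N\to[0,1]$ satisfy
\[
\langle f,Hf'\rangle\le\Gamma_{1-\e}(\E f,\E f')+O(\zeta),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $r=\sigma(1-\e)\le1-\zeta$. Then $K=(T_\sigma P)\,T_r\,(T_\sigma P)$. Define $F,F'$ from $f,f'$ as in Lemma~\ref{lem:increments}. They have the same means as $f,f'$, and $\langle f,Hf'\rangle=\langle F,T_r^{\otimes N}F'\rangle$. Apply Lemmas~\ref{lem:dmn} and~\ref{lem:increments}, and use $\Gamma_r\le\Gamma_{1-\e}$.
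\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The eigenvalue bound was proved with the construction. For a small enough constant $c$ in $\zeta=c\gamma$, Lemma~\ref{lem:complete} gives the \textsc{Yes} case and Lemma~\ref{lem:sound} gives the bound on $H(S,T)$. A total labeling is a set of volume $1/q$, so the bound on $\opt(\cU)$ follows from \eqref{eq:hyper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allsizes}]
Choose $\mu_0\in(0,1)$ with $\mu_0^{\e/(2-\e)}\le\gamma/8$, and run the reduction with error parameter $\gamma_0=\gamma\mu_0/8$. Let $G$ be a \textsc{No} instance. For sets of volume at least $\mu_0$, the claim follows from Theorem~\ref{thm:main}.

Let $S$ have volume $0<\mu<\mu_0$, and put $\ell=\lfloor\mu_0/\mu\rfloor$, so that $\mu_0/2\le\ell\mu\le\mu_0$. The graph $H^{\otimes\ell}$ is exactly the graph that the construction produces with $k\ell$ blocks. We use it only in the analysis, and Lemma~\ref{lem:sound} applies to it in setting (II), with the same error $\gamma_0$.

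Let $S'$ be the set of $\ell$-tuples of vertices of $H$ with at least one entry in $S$. Then $\mu(S')\le\mu_0$. Since $\ell H(S,S)\le1$, we obtain from \eqref{eq:hyper} that
\[
\tfrac12\ell H(S,S)\le1-(1-H(S,S))^\ell\le H^{\otimes\ell}(S',S')
\le\Gamma_{1-\e}(\mu_0,\mu_0)+\gamma_0\le\gamma\mu_0/4 .
\]
Thus $H(S,S)\le\gamma\mu$, that is, $\Phi_H(S)\ge1-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(1)]
Apply Theorem~\ref{thm:main} with $q=2$, a parameter $\e_0<\e$, and error $\gamma_0\le(\e-\e_0)\mu$. Split each vertex of $H$ into the same number of twins, so that sets of volume $\mu$ exist. The \textsc{No} bound survives, because Lemma~\ref{lem:sound} covers $[0,1]$-valued functions.

In the \textsc{Yes} case, take $\beta=\mu$ and enlarge $D$ to volume $\mu$. The resulting set has expansion at most $\e_0+\gamma_0/\mu\le\e$. In the \textsc{No} case, every set of volume $\mu$ has expansion at least $\Phi_{\cG(1-\e_0)}(\mu)-\gamma_0/\mu$. Choose $\e_0$ close enough to $\e$.
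\end{proof}

\appendix
\section{Further Proofs}\label{app}

\subsection{Equivalence with Unique Games on Expanding Graphs}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Assume SSEH$_\le$, and let $\e,s\in(0,1)$. Put $a=\e/(6-\e)$. Choose $\delta$ with $\delta^a\le\e/2$ and $q$ with $q^{-a}\le s/2$. Apply Theorem~\ref{thm:allsizes} with $\e/3$ in place of $\e$ and with $\gamma=\min(\e/3,s/2)$. The completeness is at least $1-\e$. In the \textsc{No} case, \eqref{eq:hyper} gives $1-\Phi_H(S)\le\mu(S)^a+\gamma$ for every nonempty $S$. This yields both required bounds.

For the converse we pass to the label-extended graph $H$, as in \cite{RS10}. Given $\e$ and the corresponding $\delta$, set
\[
L=\lceil1/\delta\rceil,\qquad M=2L/(\e\delta),\qquad s=\e\delta/M^2 .
\]
We show that $H$ is an instance of $\SSE_\le(3\e,1/q)$ with the same answer as the game. The \textsc{Yes} case is immediate.

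In the \textsc{No} case, let $\mu(S)\le1/q$. Let $f(u)$ be the number of points of $S$ above the vertex $u$, so that $m=\E f=q\mu(S)\le1$. For a constraint between $u$ and $v$, let $I\le\min(f(u),f(v))$ be the number of its $q$ edges that lie inside $S$. We must show that $\E I\le3\e m$.

If $\mu(\{f\ge1\})\le\delta$, all level sets $\{f\ge t\}$ with $t\ge1$ expand. Summing over $t$ gives $\E\min(f(u),f(v))\le\e m$.

Otherwise $m>\delta$. The level sets with $t>L$ have volume at most $\delta$, so $\E(I-L)_+\le\e m$. Constraints with an endpoint where $f>M$ contribute at most $2L/M=\e\delta$ to $\E\min(I,L)$. The others contribute at most $M^2s=\e\delta$, as one sees by giving each vertex a random label from $S$. In total, $\E I\le\e m+2\e\delta\le3\e m$.
\end{proof}

\subsection{The Matching Algorithm}

We use the following consequence of global correlation rounding \cite{BRS11,RT12}.

\begin{fact}\label{fact:sdp}
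Fix $\xi>0$. Given a graph $H$ with a set of volume $\mu$ and expansion at most $\e$, one can find in polynomial time numbers $p_v\in[0,1]$ and vectors $w_v$ with the following properties, where $c_{uv}=(p_u-p_v)^2+|w_u-w_v|^2$:
\begin{gather*}
\E_v p_v=\mu,\qquad |w_v|^2=p_v(1-p_v),\qquad |p_u-p_v|\le c_{uv},\\
\E_{uv\sim H}c_{uv}\le2\e\mu+\xi,\qquad \E_{u,v\text{ independent}}|\langle w_u,w_v\rangle|\le\xi .
\end{gather*}
\end{fact}

Here $p_v$ and $\langle w_u,w_v\rangle$ are the means and covariances of a Lasserre solution after conditioning on a constant number of variables. The number $c_{uv}$ is the local probability that $u$ and $v$ are separated.

Put $s_p=\mathsf N^{-1}(1-p)$, and let $\Psi_p(y)=\Phi_{\cG(1-2y^2)}(p)$ for $y\in[0,1]$. We have the standard identity
\[
\partial_\rho\Gamma_\rho(p,p)=\frac{e^{-s_p^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}} .
\]
Substituting $\rho=\cos2x$ gives, for $0<p<1$, the classical formula
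\begin{equation}\label{eq:psi}
p\,\Psi_p(y)=\frac1\pi\int_0^{\arcsin y}e^{-s_p^2/(2\cos^2x)}\,dx .
\end{equation}
For $p\le1/2$ we have $\Psi_p(1)=1$, and we set $\Psi_p(y)=1$ for $y>1$.

\begin{lemma}\label{lem:gauss}
Suppose that $s_\mu\ge1$, and let $\omega_p=\max(1,s_p/s_\mu)$.
\begin{enumerate}
\item $\Psi_\mu$ is concave on $[0,\infty)$. For $y\ge0$ and $z\in[0,1]$, we have $1-\Psi_\mu(y+z)\le(1-z)(1-\Psi_\mu(y))$.
\item For $0<p\le1/2$, we have $\Psi_p(y)\le\Psi_\mu(\omega_py)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $y<1$, the derivative $\Psi_\mu'(y)$ is proportional to $t\,e^{-s_\mu^2t^2/2}$ with $t=(1-y^2)^{-1/2}\ge1$. This is decreasing in $t$, so $\Psi_\mu$ is concave. The inequality holds because $1-\Psi_\mu$ is convex and vanishes on $[1,\infty)$.

(2) Let $A_s$ have density proportional to $e^{-s^2a^2/2}/(1+a^2)$ on $[0,\infty)$, and let $a(y)=y/\sqrt{1-y^2}$. Substituting $a=\tan x$ in \eqref{eq:psi} gives $\Psi_p(y)=\Pr[A_{s_p}\le a(y)]$. Monotonicity of the likelihood ratios shows that $A_s$ decreases stochastically with $s$, while $sA_s$ increases. Hence $\Psi_p(y)\le\Pr[A_{s_\mu}\le\omega_pa(y)]$. If $\omega_py<1$, then $\omega_pa(y)\le a(\omega_py)$, which gives the claim. If $\omega_py\ge1$, the claim is trivial.
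\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2)]
It suffices to prove the statement with $1+O(\kappa)$ in place of $1+\kappa$, for $\kappa\le1/10$. Apply Fact~\ref{fact:sdp} with a constant $\xi\le\kappa\e\mu$, to be chosen last. Let $\hat w_v=w_v/|w_v|$, with an arbitrary unit vector if $w_v=0$. Draw a standard Gaussian vector $g$, and let
\[
T=\{v:\langle g,\hat w_v\rangle\ge s_{p_v}\}.
\]

\emph{The volume.} We have $\E\mu(T)=\mu$. The maximal correlation of two jointly Gaussian variables is the absolute value of their correlation. So the events $u\in T$ and $v\in T$ have covariance at most $|\langle w_u,w_v\rangle|$, and $\mu(T)$ has variance at most $\xi$. Adding or removing vertices to reach volume $\mu$ therefore lowers $\E H(T,T)$ by at most $2\sqrt\xi$.

\emph{A single edge.} For an edge $uv$, write $p=\min(p_u,p_v)$, $c=c_{uv}$ and $y=|\hat w_u-\hat w_v|/2$. If $p>0$, then
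\[
\Pr[u,v\in T]\ge p\,(1-\Psi_p(y)).
\]
Let $C\ge1$ be an absolute constant such that $e^{-s_p^2/2}\le C\sqrt{p(1-p)}$ for all $p\in(0,1)$, and put $\lambda=\sqrt\kappa/C$. Call the edge \emph{good} if $p>0$ and $c\le\lambda^2p$. For a good edge, let $y'=\sqrt{c/(4p)}\le\lambda/2$. We claim that, when $\mu$ is small enough in terms of $\kappa$,
\begin{equation}\label{eq:edge}
\Psi_p(y)\le\Psi_\mu\bigl((1+2\kappa)\,\omega_p\,y'\bigr).
\end{equation}

Suppose first that $p\le\kappa$. Then $p_u,p_v\in[p,2\kappa]$, so
\[
c\ge|w_u-w_v|^2\ge4|w_u||w_v|y^2\ge4p(1-2\kappa)y^2 .
\]
Thus $y\le(1+2\kappa)y'$, and Lemma~\ref{lem:gauss}(2) gives \eqref{eq:edge}.

Suppose next that $\kappa<p<1$. Then $y\le|w_u-w_v|/\sqrt{p(1-p)}\le\sqrt{c/(p(1-p))}$. By \eqref{eq:psi},
\[
\Psi_p(y)\le\frac{y\,e^{-s_p^2/2}}{2p}\le\frac{C\sqrt c}{2p}\le\frac{y'}\lambda .
\]
For small $\mu$, \eqref{eq:hyper} gives $\Psi_\mu(\lambda/2)\ge1/2$. Concavity then gives $y'/\lambda\le\Psi_\mu(y')$, which proves \eqref{eq:edge}. Finally, if $p=1$ the left side of \eqref{eq:edge} is zero.

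\emph{Averaging over edges.} Define $z$ by $\E[p\,\one_{\rm good}]=(1-z)\mu$. We have $\mu-\E c/2\le\E p\le\mu$, and $p\le c/\lambda^2$ on edges that are not good. Since $\E c\le2(1+\kappa)\e\mu$, it follows that $0\le z=O_\kappa(\e)$.

For small $\mu$ we have $s_{\kappa\mu}^2\le(1+\kappa)s_\mu^2$. The function $p\mapsto ps_p^2$ is increasing where $s_p\ge\sqrt2$. Hence $p\,\omega_p^2\le(1+\kappa)\max(p,\kappa\mu)$, and so $\E[p\,\omega_p^2\one_{\rm good}]\le(1+\kappa)^2\mu$. By Cauchy--Schwarz,
\[
\E[p\,\omega_py'\one_{\rm good}]\le\sqrt{(1+\kappa)^2\mu}\,\sqrt{\E c/4}\le(1+\kappa)^{3/2}\mu\sqrt{\e/2}.
\]
Put $y_0=(1+2\kappa)(1+\kappa)^{3/2}\sqrt{\e/2}\,/(1-z)$. Inequality \eqref{eq:edge}, Jensen's inequality and Lemma~\ref{lem:gauss}(1) give
\[
\E H(T,T)\ \ge\ (1-z)\mu\,\bigl(1-\Psi_\mu(y_0)\bigr)\ \ge\ \mu\,\bigl(1-\Psi_\mu(y_0+z)\bigr).
\]

Since $z=O_\kappa(\e)$, we have $y_0+z\le(1+5\kappa)\sqrt{\e/2}$ for small $\e$. The function $\Psi_\mu$ is strictly increasing on $[0,1]$. So for small enough $\xi$, the expected expansion of the final set is below
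\[
\Psi_\mu\bigl((1+6\kappa)\sqrt{\e/2}\bigr)=\Phi_{\cG(1-(1+6\kappa)^2\e)}(\mu)
\]
by a positive constant. Repeating the rounding and keeping the best set achieves this bound with high probability.
\end{proof}

\end{document}
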